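\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The weak anthropic principle and\\ the discretum of generalized flux vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis and Smolin argued that the weak anthropic principle predicts a negative cosmological constant $\Lambda$, provided that infinitely many vacua with $\Lambda<0$ are anthropically allowed and have comparable weights. Their main evidence was the apparently infinite number of generalized flux vacua found by Shelton, Taylor and Wecht in finite ranges of $\Lambda$ and the string coupling $g$. We prove that this number is finite, and we determine all of these vacua with $|\Lambda|\le1/4$ in Planck units. Those with $g\ge\gamma$ number of order $\gamma^{-1}\log^2(1/\gamma)$. This gives a necessary and sufficient condition for the prediction: it holds for weights $g^a$ exactly when $a\le1$. However, each of these vacua has a curvature radius at most of order the string length. With any number of D-branes added, we prove at weak coupling that $|\Lambda|$ is bounded below by a constant times the cube of the string scale, and that this power is optimal. A very weak anthropic condition therefore excludes the whole set.
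\end{abstract}

\section{Introduction}

Ellis and Smolin \cite{ES} observed that the weak anthropic principle (WAP) can yield a firm prediction if the allowed vacua are finite in number for one sign of $\Lambda$ and infinite for the other. They took the number with $\Lambda>0$ to be finite, following \cite{AD}, and estimated the number with $\Lambda<0$ as $N_-=\infty$. For weights bounded above and below, they concluded that a positive $\Lambda$ has probability zero, in conflict with observation.

Two constructions stood behind this estimate. The type IIA vacua of \cite{DGKT} run off to infinite volume, and Ellis and Smolin allowed that only finitely many of them might be habitable. The case therefore rests on the vacua of Shelton, Taylor and Wecht (STW) \cite{STW}. These authors reported numerical evidence for infinitely many solutions in ranges of $g$ and $\Lambda$ bounded away from zero and infinity. Whether anthropic conditions leave an infinite subset was left open in \cite{ES}.

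The closest work on this model is that of Font, Guarino and Moreno \cite{FGM}. They classified its flux algebras, showed that the STW vacua have algebra $\mathfrak{so}(4)$, and solved the vacuum equations analytically in most cases. Betzler and Plauschinn \cite{BP} showed that one explicit STW family contains only finitely many reliable solutions, leaving other flux choices open. The finiteness theorem of \cite{BGST}, the counts of \cite{BTV} and the obstruction to scale separation of \cite{GSVW} concern other classes of vacua. Particular cosmological measures are also known to favor $\Lambda<0$ \cite{Salem,BFLR2}, and it was remarked in \cite{BFLR1} that infinite families must either lack observers or be produced at a finite total rate.

Here we settle the question for the STW vacua. We show that the conjectured infinity in a finite range does not exist. There is an infinity at $g\to0$, and we count it accurately enough to replace the bounded weights of \cite{ES} by an exact criterion. We then show that none of these vacua is habitable, and that adding branes does not help.

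As in \cite{STW}, we work with supersymmetric solutions of the tree-level effective theory. The purpose of what follows is to prove these statements in that setting.

\section{Anthropic weights}

Let vacuum $i$ carry a weight $\pi_i\ge0$, which includes both its abundance and its chance of containing observers. Let $Z_\pm$ be the total weight of the vacua with each sign of $\Lambda$. Then
\begin{equation}
P_{\Lambda>0}=\frac{Z_+}{Z_++Z_-},
\end{equation}
understood as a limit over finite subsets that exhaust the ensemble. We assume throughout:
\begin{itemize}
\item[{\bf A:}] $0<Z_+<\infty$, and the vacua with $\Lambda<0$ outside the set under study have finite total weight.
\end{itemize}
The limit is then independent of the subsets chosen. It vanishes precisely when the set under study has infinite weight.

We use Planck units, with $\Lambda$ the vacuum energy and $m$ the string scale. We consider two alternative conditions on the weights in the set under study.
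\begin{itemize}
\item[{\bf B:}] $\pi_i=0$ if $|\Lambda_i|>1/4$. For some constant $C$ and some bounded nondecreasing function $F\ge0$, we have $\pi_i\le CF(g_i)$ for all $i$, and $\pi_i\ge F(g_i)/C$ whenever $\Lambda_i$ lies in some fixed open subinterval of $(-1/4,0)$.
\item[{\bf C:}] $\pi_i=0$ if $|\Lambda_i|>10^{-100}$ or $m_i<10^{-22}$.
\end{itemize}
The weights of \cite{ES} satisfy {\bf B} with $F=1$. Condition {\bf C} is far weaker than the usual anthropic bound on $\Lambda$ \cite{Weinberg}. Beyond that, it asks only that the string scale not lie well below an MeV, so that nuclei and atoms can be described by field theory.

\section{The generalized flux vacua}

The model \cite{STW} has moduli $\tau,S,U$, with positive imaginary parts $y,s,t$. Its K\"ahler potential is $-\log(128\,y^3st^3)$, and its superpotential is $W=P_1+SP_2+UP_3$, where
\begin{align*}
P_1&=a_0-3a_1\tau+3a_2\tau^2-a_3\tau^3,\\
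P_2&=-b_0+3b_1\tau-3b_2\tau^2+b_3\tau^3,\\
P_3&=3\big(c_0+(2c_1-\tilde c_1)\tau-(2c_2-\tilde c_2)\tau^2-c_3\tau^3\big).
\end{align*}
All fluxes are even integers. Vacua related by $SL(2,\mathbb Z)$ acting on $\tau$, by integer shifts of $S$ and $U$, or by an overall sign are equivalent. We put
\[
g=1/s,\qquad m=(st^3)^{-1/4}.
\]
Up to a numerical factor that depends on conventions, $m$ is the string scale \cite{Blum}. By a vacuum we mean a solution of $DW=0$ with $W\ne0$.

Write a real cubic as $p=p_0+3p_1x+3p_2x^2+p_3x^3$. The pairing
\[
\langle p,p'\rangle=p_0p_3'-3p_1p_2'+3p_2p_1'-p_3p_0'
\]
is $SL(2,\mathbb R)$ invariant, and the tadpoles are given by
\begin{equation}
\langle P_1,P_2\rangle=N_3,\qquad \langle P_1,P_3\rangle=-3N_7 .
\end{equation}
The \emph{STW vacua} are those with $N_3=16$ and $N_7=0$.

\subsection*{The Bianchi identities}

The seven NS-NS constraints, (2.16)--(2.22) of \cite{STW}, state that the matrix
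\[
M=\begin{pmatrix}c_0&c_1-\tilde c_1&-c_2\\ c_1&\tilde c_2-c_2&-c_3\end{pmatrix}
\]
has rank at most one and annihilates $(b_2,b_1,b_0)$ and $(b_3,b_2,b_1)$. For $M\ne0$, indexing rows and columns from zero, we can therefore write
\[
\sum M_{kl}\,\tau^k\tau'^{\,l}=L(\tau)R(\tau'),\qquad P_3=3LR .
\]
Here $L$ is a primitive integer linear form, and $R=n_0+n_1\tau+n_2\tau^2$ has even coefficients. A factorization of this kind appears in \cite{FGM}. The double sum is their polynomial (2.20) with two of the three complex structure moduli set equal, so $L$ and $R$ transform as binary forms of degrees one and two.

With $p=P_2$, the remaining constraints read
\begin{equation}\label{apolar}
n_0p_2-n_1p_1+n_2p_0=0,\qquad n_0p_3-n_1p_2+n_2p_1=0 .
\end{equation}
They express the vanishing of the second transvectant of $R$ and $P_2$, and so are $SL(2,\mathbb R)$ covariant. We can use $SL(2,\mathbb Z)$ to set $L=1$. In that frame the second equation says that $\langle P_2,P_3\rangle=0$.

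\subsection*{The vacuum equations}

We use the Hodge components of the fluxes, as is common in this subject; see for example \cite{Pl}. For a cubic $P$, put $\hat P(x)=y^{-3/2}P(\re\tau+yx)$, and define
\[
f=\hat P_1+(\re S)\hat P_2+(\re U)\hat P_3,\qquad h=s\hat P_2,\qquad q=t\hat P_3 .
\]
A real cubic $p$ is determined by the two complex numbers
\[
A_p=p(i),\qquad B_p=(p_0+p_2)+i(p_1+p_3),
\]
through
\begin{equation}\label{inverse}
\begin{aligned}
4p_0&=\re(A_p+3B_p),& 4p_1&=\im(A_p+B_p),\\
4p_2&=\re(B_p-A_p),& 4p_3&=\im(3B_p-A_p).
\end{aligned}
\end{equation}
A change of $SL(2,\mathbb Z)$ frame multiplies $A$ and $B$ for the cubics $f,h,q$ by phases. Substitution gives
\[
4\langle p,p'\rangle=\im\big(3\bar B_pB_{p'}-\bar A_pA_{p'}\big),\qquad
\frac{dp}{dx}(i)+\tfrac{3i}2\,p(i)=\tfrac{3i}2B_p .
\]

Put $z=X+iY=A_h$. Since $\hat W=f+ih+iq$, the three equations $DW=0$ become
\begin{equation}\label{F}
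A_q=3z,\qquad A_f=-2iz,\qquad B_f=-i(B_h+B_q).
\end{equation}
They give $\hat W(i)=2iz$, so $z\neq0$, and in particular $P_2$ and $P_3$ are nonzero. The cosmological constant and the tadpoles are
\begin{align}
|\Lambda|&=\frac{3|z|^2}{32\,st^3},\label{Lam}\\
4sN_3&=3\re\big[(\bar B_h+\bar B_q)B_h\big]-2|z|^2,\label{N3}\\
-4tN_7&=\re\big[(\bar B_h+\bar B_q)B_q\big]-2|z|^2.\label{N7}
\end{align}

In the frame $L=1$, write $q/3=r=r_0+r_1x+r_2x^2$ and $\sigma=r_0+r_2$. Then $r(i)=z$ and $B_q=2\sigma+z$. The discriminant $D=n_1^2-4n_0n_2$ of $R$ satisfies
\begin{equation}\label{D}
t^2D/y=|z|^2-\sigma^2 .
\end{equation}
Now apply (\ref{apolar}) to $r$ and $h$, using (\ref{inverse}). The two equations are the real and imaginary parts of
\[
2\sigma B_h=|z|^2+z\bar B_h .
\]
Eliminating $\bar B_h$ by means of the conjugate equation gives the identity on which the argument rests:
\begin{equation}\label{key}
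\big(4\sigma^2-|z|^2\big)B_h=|z|^2B_q,\qquad B_q=2\sigma+z .
\end{equation}

\section{Constraints on the cosmological constant}

\subsection*{The STW vacua}

\begin{theorem}\label{one}
(i) Every STW vacuum with $|\Lambda|\le1/4$ is equivalent to one in which $P_2$ is a constant $b\in\{2,4,8\}$. For some positive integers $j,k$ it has
\begin{equation}\label{family}
g=\frac{b^2j^3}{2k^3},\qquad |\Lambda|=\frac{3b^3j^6}{16k^3}.
\end{equation}
It obeys the sharp bounds
\begin{equation}\label{sharp}
|\Lambda|\ge\frac34\,g,\qquad |\Lambda|\ge\frac{3}{2\sqrt2}\,m^2 .
\end{equation}
(ii) For any $g_0>0$ and $\Lambda_0<\infty$, only finitely many inequivalent STW vacua have $g\ge g_0$ and $|\Lambda|\le\Lambda_0$.
\end{theorem}

The values (\ref{family}) are those of an explicit family in \cite{STW}. What is new in (i) is that no others occur. Part (ii) disproves the conjecture of that paper.

\begin{proof}
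\emph{Reduction to one real parameter.} Work in the frame $L=1$. Since $N_7=0$, equation (\ref{N7}) gives $B_q\ne0$. By (\ref{key}), $B_h=\lambda B_q$ with $\lambda=|z|^2/(4\sigma^2-|z|^2)$. The tadpole equations become
\[
(1+\lambda)|B_q|^2=2|z|^2,\qquad 4sN_3=2(3\lambda-1)|z|^2 .
\]
As $N_3>0$, we have $\lambda>1/3$. Thus $u=|z|^2/\sigma^2$ lies in $(1,4)$, and $\lambda=u/(4-u)$. Solving the two equations gives
\begin{equation}\label{curve}
|z|^2=\frac{8s(4-u)}{u-1},\qquad \frac X\sigma=-\frac{u^2-2u+8}{8}.
\end{equation}
Consequently $\eta=|Y/\sigma|$ satisfies
\[
\eta^2=(4-u)\rho,\qquad \rho=\frac{u^3+20u-16}{64},\qquad 0<\eta\le\sqrt u .
\]

\emph{Integer invariants.} By (\ref{inverse}), $sy^{3/2}b_3=h_3=(3\lambda-1)Y/4$. Together with (\ref{D}) and (\ref{curve}), this gives
\begin{equation}\label{bD}
|b_3|\,y^{3/2}=\frac{8\eta}{u|\sigma|},\qquad D=\frac{y\sigma^2(u-1)}{t^2}.
\end{equation}
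Both $b_3$ and $D$ are therefore nonzero. Flux quantization then forces $|b_3|\ge2$ and $D\ge4$, so $I=|b_3|D^{3/2}\ge16$. The factors of $y$ cancel in $I$, and (\ref{Lam}) becomes
\begin{equation}\label{ratio}
\frac{|\Lambda|}{g}=\frac{3I}{256}\,\frac{u^2}{\eta\,(u-1)^{3/2}} .
\end{equation}

Next consider the Hessian of a cubic,
\[
H_p=(p_0p_2-p_1^2)+(p_0p_3-p_1p_2)x+(p_1p_3-p_2^2)x^2 .
\]
Let $E$ be the discriminant of $H_{P_2}$. It is an integer multiple of 16, and the discriminant of $H_h$ is $s^4E$.

By (\ref{apolar}), the vector $(r_2,-r_1,r_0)$ is orthogonal to $(h_0,h_1,h_2)$ and to $(h_1,h_2,h_3)$. Their cross product is therefore a multiple of it, which means that $H_h$ is a multiple of $r$. By (\ref{inverse}), the constant and quadratic coefficients of $H_h$ add up to
\[
\sigma_H=\frac{|B_h|^2-|z|^2}{8}=\frac{s\,(u+4)(u-2)}{2(u-1)} ,
\]
where we used $|B_h|^2=u^2|z|^2/(8-2u)$. Hence $H_h=(\sigma_H/\sigma)\,r$, and taking discriminants gives
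\begin{equation}\label{E}
\sqrt E=\frac{g\,(u+4)|u-2|}{2\sqrt{u-1}} .
\end{equation}

\emph{The case $u\ne2$.} Now $E\ge16$. Eliminating $g$ between (\ref{ratio}) and (\ref{E}) gives
\begin{equation}\label{Psi}
|\Lambda|=\frac{3I\sqrt E}{128\,\Psi(u)},\qquad
\Psi(u)=\frac{\eta\,(u-1)(u+4)|u-2|}{u^2}.
\end{equation}
We have $\Psi\le(u-1)(u+4)|u-2|\,u^{-3/2}<6$. This is immediate on $(1,2)$. On $(2,4)$ the middle expression increases to the value 6. It follows that $|\Lambda|>1/4$.

Suppose that $|\Lambda|\le\Lambda_0$. Then (\ref{Psi}) bounds $b_3$, $D$ and $E$. It also confines $u$ to a compact subset of $(1,2)\cup(2,4)$, since $\Psi$ tends to zero at 1, 2 and 4. Equations (\ref{E}), (\ref{curve}) and (\ref{bD}) then bound $s$, $|z|$, $|\sigma|$, $y$ and $t$, in turn, away from zero and infinity. By (\ref{F}) and (\ref{key}), the cubics $f,h,q$ are bounded. Once integer shifts have placed the real parts of the moduli in $[0,1)$, all the fluxes are bounded.

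Each such flux has finitely many vacua. Indeed $ty^{1/2}n_2=r_2=\sigma\chi$, with $\chi=(u^2-2u+16)/16>0$. Eliminating the moduli with (\ref{curve}), (\ref{bD}) and (\ref{E}) gives
\[
16\sqrt E\,|n_2|^3(u-1)^3\rho=b_3^2D^{3/2}\,u\,\chi^3(u+4)|u-2| .
\]
The square of this is a polynomial equation in $u$. It is nontrivial because it fails at $u=1$. Each root fixes $s,y,t$, and fixes $\sigma$ and $Y$ up to sign. Then $r_1=Y$ fixes $\re\tau$, since $n_2\ne0$. Finally (\ref{F}) fixes $\re S$ and $\re U$, since $P_2$ and $P_3$ are linearly independent.

\emph{The case $u=2$.} Here $H_{P_2}=0$, so $P_2$ is a multiple of the cube of a primitive integer linear form. We change frame so that $P_2=b>0$. The condition $N_3=a_3b=16$ gives $b\in\{2,4,8\}$, and the Bianchi identities give $c_2=c_3=0$.

Now $h=z=sby^{-3/2}$ is a real constant, and $B_h=z$. The polynomial $q$ has degree at most two and $q(i)=3z$ is real, so $q$ is even and $B_q$ is real. Equation (\ref{N7}) gives $B_q=z$ or $B_q=-2z$, and $N_3>0$ selects the first. Thus
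\begin{equation}\label{explicit}
h=z,\qquad q=\tfrac32z(1-x^2),\qquad f=-z(3x+x^3),\qquad z^2=16s .
\end{equation}
In particular $\tilde c_2<0$, and $P_3$ has the distinct roots $\re\tau\pm y$. Put
\[
\tilde c_2=-2j,\qquad c_1=2\alpha,\qquad c_1-\tilde c_1=2\beta,\qquad c_0=2\kappa .
\]
The remaining Bianchi identity and the condition $N_7=0$ are
\begin{equation}\label{dioph}
j\kappa=-\alpha\beta,\qquad j\,\frac{a_1}2-(\alpha+\beta)\frac{a_2}2=\frac8b\,\kappa .
\end{equation}
The roots of $P_3$ are $\alpha/j$ and $\beta/j$. With $k=|\alpha-\beta|$, equation (\ref{explicit}) gives
\[
\re\tau=\frac{\alpha+\beta}{2j},\qquad y=\frac{k}{2j},\qquad s=\frac{2k^3}{b^2j^3},\qquad t=\frac{2k}{bj^2}.
\]
This proves (\ref{family}). It also gives $|\Lambda|/g=3bj^3/8$ and $|\Lambda|/m^2=\frac34(bj^3)^{1/2}$, and hence (\ref{sharp}).

Conversely, every solution of (\ref{dioph}) with $j,k\ge1$, $a_3=16/b$ and arbitrary even $a_0$ gives exactly one vacuum. Choose $\tau,s,t$ as above. Then $\hat P_1$ and the cubic $f$ of (\ref{explicit}) have the same pairings with $h$ and $q$. Since $h$ and $q$ span a Lagrangian plane, $f-\hat P_1$ lies in that plane, and this determines $\re S$ and $\re U$. Taking $b=2$ and $j=1$ gives equality in (\ref{sharp}).

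The equivalences that preserve $P_2=b$ are the three shifts.
\begin{itemize}
\item The shift of $\tau$ changes both $\alpha$ and $\beta$ by $j$, so $\alpha$ is defined modulo $j$.
\item The shift of $U$ changes $(a_1/2,a_2/2)$ by $(\alpha+\beta,j)$. When the linear equation in (\ref{dioph}) is solvable, it therefore has exactly $\delta=\gcd(j,\alpha+\beta)$ classes of solutions.
\item The shift of $S$ leaves $b/2$ classes of $a_0$.
\end{itemize}
So each triple $(b,j,k)$ gives finitely many vacua. The conditions $g\ge g_0$ and $|\Lambda|\le\Lambda_0$ bound $j$ through $|\Lambda|/g$, and then bound $k$ through $g$. This completes the proof of (ii).
\end{proof}

\subsection*{Adding branes}

One might hope to evade (\ref{sharp}) by including O7-planes and D-branes. The tadpole conditions are then $N_3=32-N_{D3}$ and $N_7=-32+N_{D7}$ \cite{FGM}. We allow any number of branes, and ask only for weak coupling in the sense that $s,t\ge1$.

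\begin{theorem}\label{two}
Every vacuum with $N_3\le32$, $N_7\ge-32$ and $s,t\ge1$ obeys
\begin{equation}\label{cube}
|\Lambda|\ge\frac{3}{3200}\,m^3 .
\end{equation}
The exponent $3$ cannot be lowered. For any $\mu>0$ and $\Lambda_0<\infty$, only finitely many inequivalent fluxes give such a vacuum with $m\ge\mu$ and $|\Lambda|\le\Lambda_0$.
\end{theorem}

The last statement is a version, for this model, of the finiteness conjecture of Acharya and Douglas \cite{AD}.

\begin{proof}
Put $a=|z|$. By (\ref{Lam}), it suffices to show that $a^2\ge(st^3)^{1/4}/100$. Define the norm
\[
\|p\|^2=p_0^2+3p_1^2+3p_2^2+p_3^2=\tfrac14\big(|A_p|^2+3|B_p|^2\big).
\]
The norms of $f,h,q$ and the sign of $D$ do not depend on the frame. Equation (\ref{key}) shows that
\begin{equation}\label{small}
|\sigma|\ge a\quad\Longrightarrow\quad |B_h|\le\frac{a^2}{2|\sigma|-a}\le a .
\end{equation}

Move $\tau$ to the fundamental domain, so that $y\ge\sqrt3/2$. Let $d_2$ and $d_3$ be the degrees of $P_2$ and $P_3$ in this frame. A flux polynomial of degree $d$ has
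\begin{equation}\label{quant}
\|\hat P\|\ge2y^{d-3/2},\qquad\text{and so}\quad \|\hat P\|^2\ge3y>5/2\ \text{ if } d\ge2 .
\end{equation}

\emph{Case 1: $|B_q|>3a$.} Then $|\sigma|>a$, so $D<0$, and $\|h\|\le a$ by (\ref{small}). Since $R$ has no real root, $n_2\neq0$ and $d_3\ge2$. Also $d_2\ge2$, because (\ref{apolar}) with $p_2=p_3=0$ and $n_2\ne0$ would force $P_2=0$.

By (\ref{key}), $B_h$ is a positive multiple of $B_q$. Equation (\ref{N7}) therefore gives
\[
128t\ge|B_q|^2-2a^2\ge\tfrac79|B_q|^2\ge\tfrac79\|q\|^2 .
\]
With (\ref{quant}) this yields $t\le66$. Hence $a^2\ge\|h\|^2\ge\frac52s^2\ge(st^3)^{1/4}/10$.

\emph{Case 2: $|B_q|\le3a$ and $|B_h|>7a$.} By (\ref{small}) we have $D>0$, so $d_3\ge1$. Also $d_2\ge2$, because $|B_p|\le|A_p|$ for any $p$ of degree at most one. Equation (\ref{N3}) gives
\[
128s\ge\big(3-\tfrac97-\tfrac2{49}\big)|B_h|^2\ge\tfrac{82}{37}\|h\|^2 .
\]
Thus $3ys^2\le\|h\|^2\le58s$, which implies $y\le20$ and $s\le23$. Now $9a^2\ge\|q\|^2\ge t^2/5$ by (\ref{quant}). Hence $a^2\ge t^2/45\ge(st^3)^{1/4}/100$.

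\emph{Case 3: $|B_q|\le3a$ and $|B_h|\le7a$.} Here $\|q\|\le3a$ and $\|h\|\le\sqrt{37}\,a$. If $d_2+3d_3\ge6$, then
\[
27\sqrt{37}\,a^4\ge\|h\|\,\|q\|^3\ge16\,st^3y^{d_2+3d_3-6}\ge\tfrac{27}4st^3 .
\]
So $a^2\ge(st^3)^{1/2}/5$, which suffices.

If $d_2+3d_3<6$, then $d_3\le1$, and we claim that $R$ is constant. Otherwise $R$ would be linear, with $d_3=1$ and $d_2\le2$, and (\ref{apolar}) would force $P_2$ to be constant. Then $A_h$ would be real and $A_q$ would not, contradicting (\ref{F}).

With $R$ constant, (\ref{apolar}) gives $d_2\le1$, and (\ref{F}) gives $h=q/3=X+Yx$. From (\ref{inverse}) and (\ref{F}) we find
\[
f_3=-\tfrac52X,\qquad f_2=-\tfrac16Y,\qquad \|h\|\le a,\qquad \|f\|\le\sqrt{13}\,a .
\]
The coefficients $f_2$ and $f_3$ come from $P_1$ alone. If $X\ne0$, then $\|f\|\ge2y^{3/2}$. If $X=0$, then $\|f\|\ge2y^{1/2}$ and $d_2=d_3=1$. In both cases (\ref{quant}) gives $\|f\|\,\|h\|\ge3s$ and $\|f\|\,\|q\|\ge3t$. Hence $a^2\ge\max(s,t)/\sqrt{13}$, and (\ref{cube}) is proved.

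\emph{Finiteness.} If $m\ge\mu$ and $|\Lambda|\le\Lambda_0$, then $s$, $t$ and $a$ are bounded. In each case above, $\|h\|$ and $\|q\|$ are then bounded, and so is $\|f\|$ by (\ref{F}). In each case one of $f,h,q$ also has a nonzero quantized leading coefficient of degree at least two, which bounds $y$. After fixing the shifts, $P_1$, $P_2$ and $P_3$ are bounded. Finally, each $P_3$ has only finitely many factorizations $3LR$.

\emph{Optimality.} Take $b_0=-2$, $c_0=a_3=2$ and $a_1>0$, with all other fluxes zero. Then $N_3=4$ and $N_7=-4$. Equations (\ref{F}) are solved by purely imaginary moduli with $y^2=5a_1/6$ and $s=t=2y^3/5$. This family is of the type found in \cite{DGKT}. It has $|\Lambda|=\frac3{20}m^3$, and $m\to0$ as $a_1\to\infty$.
\end{proof}

\section{The prediction for the sign of $\Lambda$}

By Theorem \ref{one}, STW vacua with bounded $\Lambda$ can accumulate only at $g=0$. The rate of this accumulation decides whether the prediction of \cite{ES} holds.

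\begin{theorem}\label{three}
Fix $0\le\Lambda_1<\Lambda_2\le1/4$. Let ${\cal N}(\gamma)$ be the number of inequivalent STW vacua with $\Lambda_1\le|\Lambda|\le\Lambda_2$ and $g\ge\gamma$. For small $\gamma$, the ratio of ${\cal N}(\gamma)$ to
\[
\Phi(\gamma)=\gamma^{-1}\log^2(1/\gamma)
\]
lies between two positive constants. Under assumptions {\bf A} and {\bf B} for the STW vacua,
\begin{equation}\label{criterion}
P_{\Lambda>0}=0\quad\Longleftrightarrow\quad\int_0^{1/2}F(g)\,\frac{\log^2(1/g)}{g^2}\,dg=\infty .
\end{equation}
\end{theorem}

\begin{proof}
We use the enumeration following (\ref{dioph}). Fix $j$, and call any $j$ consecutive values of $k$ a block. Write $d(n)$ for the number of divisors of $n$, and $d_3(j)=\sum_{n|j}d(n)$.

\emph{Upper bound.} Solvability of (\ref{dioph}) requires $\delta\mid4\kappa$. So $\delta\le4e$, where $e=\gcd(\delta,\kappa)$. Since $e\mid\alpha+\beta$ and $e^2\mid\alpha\beta$, the integer $e$ divides both $\alpha$ and $\beta$. We may therefore write $(j,\alpha,\beta)=e(n,\alpha',\beta')$, and $e\mid\kappa$ gives $n\mid\alpha'\beta'$.

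Fix $e$ and the sign of $\alpha-\beta$. Within a block, each pair $(\alpha',\beta')$ modulo $n$ occurs at most once. The number of pairs with $n\mid\alpha'\beta'$ is
\[
\sum_{\alpha'\bmod n}\gcd(\alpha',n)\le n\,d(n).
\]
A block therefore contains $O\big(\sum_{en=j}en\,d(n)\big)=O(j\,d_3(j))$ vacua.

By (\ref{family}), the conditions $g\ge\gamma$ and $|\Lambda|\le1/4$ imply $j\le\gamma^{-1/3}$ and $k\le4j\gamma^{-1/3}$. So there are $O(\gamma^{-1/3})$ blocks for each $j$. The standard estimate $\sum_{j\le x}d_3(j)=O(x\log^2x)$ now gives ${\cal N}=O(\Phi)$.

\emph{Lower bound.} Shrinking the interval, we may assume $\Lambda_1>0$. Take $b=2$. The condition on $\Lambda$ confines $k$ to an interval whose length is a fixed multiple of $j^2$. For large $j$, this interval contains at least a fixed multiple of $j$ blocks. The condition $g\ge\gamma$ holds whenever $j\le x=(4\Lambda_1/3\gamma)^{1/3}$.

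For each factorization $j=en$, a block contains $\varphi(n)$ values $k=ek'$ with $\gcd(k',n)=1$, where $\varphi$ is Euler's function. There are $2^{\omega(n)}$ ways to write $n=vv'$ with $v$ and $v'$ coprime, where $\omega(n)$ counts the distinct prime factors. For each of them choose $\alpha'\equiv0\pmod v$ and $\alpha'\equiv k'\pmod{v'}$, and set
\[
\alpha=e\alpha',\qquad \beta=e(\alpha'-k').
\]
Then $\kappa$ is an integer multiple of $e$, and $\delta=e$. So (\ref{dioph}) has $e$ classes of solutions. Different choices give inequivalent vacua, because $e=\gcd(j,k)$ and $v=\gcd(\alpha',n)$.

Up to a positive factor and a bounded error, the count is therefore at least
\[
\sum_{en\le x}e^2\,n\,2^{\omega(n)}\varphi(n)\ \ge\ \frac{x^3}{24}\sum_{n\le x}\frac{2^{\omega(n)}\varphi(n)}{n^2}.
\]
The Dirichlet series of $2^{\omega(n)}\varphi(n)/n$ is $\zeta(\xi)^2$ times an Euler product that converges absolutely for $\re\xi>1/2$ and is positive at $\xi=1$. The last sum is therefore asymptotic to a positive multiple of $\log^2x$. This proves the lower bound.

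\emph{The criterion.} For the vacua in any such interval of $\Lambda$, write
\[
\sum_iF(g_i)=\int_0^{\sup F}\#\{i:F(g_i)>\theta\}\,d\theta .
\]
The set $\{g:F(g)>\theta\}$ is a half-line, with endpoint $\gamma_\theta$. When $\gamma_\theta$ is small, the integrand is comparable to $\Phi(\gamma_\theta)$, both being infinite if $\gamma_\theta=0$. Otherwise the integrand is bounded.

The same identity holds for the measure $-\Phi'(g)\,dg$ on $(0,1/2)$. So the sum diverges exactly when $\int F\,|\Phi'|\,dg$ does, and $|\Phi'|$ is comparable to $g^{-2}\log^2(1/g)$. This condition does not depend on the interval of $\Lambda$. By {\bf A} and {\bf B} it is equivalent to $Z_-=\infty$, which proves (\ref{criterion}).
\end{proof}

The case $F=1$ is the prediction of \cite{ES}, now with the infinity of vacua proved in every interval of small negative $\Lambda$. The positive lower bound on the weights assumed there is not needed. For $F=g^a$ the prediction holds if and only if $a\le1$. On the borderline, for $F=g/\log^c(1/g)$ at small $g$, it holds if and only if $c\le3$.

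It remains to ask whether weights of this kind are physically reasonable. A flat or open Friedmann universe with $\Lambda<0$ and ordinary matter recollapses within a time $\pi\sqrt{3/|\Lambda|}$. By (\ref{sharp}), this is less than $6/m$ for every STW vacuum with $|\Lambda|\le1/4$. Such a universe may last a long time in Planck units, but it lasts only a few string times.

Quantitatively, suppose that $m\ge10^{-22}$. Theorem \ref{one} gives $|\Lambda|>10^{-44}$ for every STW vacuum. Theorem \ref{two} gives $|\Lambda|>10^{-70}$ for every weakly coupled vacuum with branes. Both bounds lie far outside the window in {\bf C}, by margins much larger than any factor due to conventions. Under {\bf C}, all of these vacua have weight zero. Taking them as the set under study in {\bf A}, we conclude that
\begin{equation}
P_{\Lambda>0}>0 .
\end{equation}

\section{Conclusions}

Ellis and Smolin pointed out that the WAP could be reconciled with observation if the infinite discretum at $\Lambda<0$ were reduced to a finite set. For the vacua on which their estimate rested, we have shown that this happens, and that the finite set is empty.

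There are finitely many STW vacua in any range of $g$ and $\Lambda$ bounded away from zero and infinity. The infinite set that does exist produces a negative $\Lambda$ with probability one exactly for the weights in (\ref{criterion}). To do so, those weights must give a nonzero chance of life to universes that recollapse in a few string times.

These results concern supersymmetric vacua of the symmetric torus at tree level. They do not cover non-supersymmetric critical points, anisotropic fluxes or other compactifications, and they do not prove assumption {\bf A}. A prediction for the sign of $\Lambda$ from the landscape as a whole remains possible, but it would have to be based on some other infinite family.

\end{document}
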